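# A short proof that the algebraization of log overconvergent isocrystals is a tensor functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Proietto and Shiho proved that the algebraization functor for log overconvergent isocrystals on a semistable variety is a tensor functor, that it is independent of the choice of logarithmic extension, and that its essential image is closed under subquotients and extensions. We give a short proof of all three statements. Convergence of a logarithmic connection can be tested away from the boundary. It follows that every algebraization functor is quasi-inverse to one and the same restriction functor, which commutes with tensor products. Closure under subquotients and extensions follows from variation of constants in one variable.

## 1. Introduction

### 1.1. Setting

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Normalize $|p|=1/p$. Let $X$ be a proper semistable variety over $V$ with a horizontal normal crossing divisor $D$. Thus, étale locally, $X$ is étale over
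$$\operatorname{Spec}V[t_0,\dots,t_d]/(t_0\cdots t_r-\pi),\qquad D=\{y=0\},\quad y=t_{r+1}\cdots t_s, \tag{1}$$
with $0\le r\le s\le d$. Put $U=X\setminus D$. Give $X$ the log structure of $X_k\cup D$, and give $\operatorname{Spec}V$ that of its closed point. Hats denote $p$-adic completions, and $\hat U_K\subset\hat X_K$ are their rigid generic fibres.

Fix $\Sigma=\prod_h\Sigma_h$, with one subset $\Sigma_h\subset\mathbb Z_p/\mathbb Z$ for each irreducible component $D_h$ of $D$. Assume that the differences of elements of each $\Sigma_h$ are $p$-adically non-Liouville. The hypothesis (NLG) of [DS] is that $\Sigma$ is moreover a group. We use the following categories.

* $\mathsf{MIC}$ is the category of vector bundles with integrable connection on $U_K$.
* $\mathsf{Reg}_\Sigma\subset\mathsf{MIC}$ consists of the connections that are regular along $D_K$, with exponents in $\Sigma$.
* $\mathsf{Log}$ is the category of vector bundles on $X_K$ with an integrable connection having logarithmic poles along $D_K$. By GAGA we also regard these as objects on $\hat X_K$.
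* $\mathsf{Isoc}^\dagger_\Sigma$ is the category of log overconvergent isocrystals on $(U_k,X_k)$ with $\Sigma$-unipotent monodromy.

As in [DS, §3], a log overconvergent isocrystal is a coherent $j^\dagger\mathcal O_{\hat X_K}$-module with a stratification on the log tube of the diagonal. Here $j^\dagger$ takes germs on strict neighbourhoods of $\hat U_K$. The monodromy condition concerns thin relative annuli around the smooth part of each $D_h$. There the connection must be an iterated extension of pullbacks from the base, twisted by $d+\xi\,d\log t$ with $\xi\bmod\mathbb Z\in\Sigma_h$.

### 1.2. The algebraization functor

Choose a section $\tau:\mathbb Z_p/\mathbb Z\to\mathbb Z_p$. The functor is defined by means of three published results.

**(I)** [DP, §5] Taking the underlying connection is a fully faithful tensor functor from locally free log convergent isocrystals on $X_k$ to $\mathsf{Log}$.

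Call its essential image $\mathsf{Conv}$. It contains the unit and is closed under tensor products and duals. Let $\mathsf{Log}_\tau\subset\mathsf{Log}$ and $\mathsf{Conv}_\tau\subset\mathsf{Conv}$ be the full subcategories of objects with exponents in $\tau(\Sigma)$.

**(II)** [AB, I.4.9, applied étale locally] Restriction to $U_K$ is an equivalence $P_\tau:\mathsf{Log}_\tau\to\mathsf{Reg}_\Sigma$.

**(III)** [DP, §12, Theorem 5] The functor $j^\dagger$ induces an equivalence $j^\dagger_\tau:\mathsf{Conv}_\tau\to\mathsf{Isoc}^\dagger_\Sigma$.

Result (III) extends theorems of Kedlaya [Ke1] and Shiho [Sh2] for smooth varieties. Di Proietto's *algebraization functor* is
$$\psi_\tau=P_\tau\circ(j_\tau^\dagger)^{-1}:\ \mathsf{Isoc}^\dagger_\Sigma\longrightarrow\mathsf{Reg}_\Sigma .$$
Even when $\Sigma$ is a group, $\tau(\Sigma)$ need not be one. So $(j^\dagger_\tau)^{-1}$ need not commute with tensor products, and it does depend on $\tau$.

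### 1.3. The theorem

Call $M\in\mathsf{MIC}$ *solvable* if its Taylor series converge over $\hat U$; the precise definition is in §2. Let $\mathsf{Sol}_\Sigma\subset\mathsf{Reg}_\Sigma$ be the full subcategory of solvable objects. Since $U_K^{\rm an}$ is a strict neighbourhood of $\hat U_K$, we can form $M^\dagger=j^\dagger M^{\rm an}$. Neither $\mathsf{Sol}_\Sigma$ nor the functor $\dagger$ involves $\tau$.

**Theorem.**

**(a)** *The functor $M\mapsto M^\dagger$ is an equivalence $\mathsf{Sol}_\Sigma\to\mathsf{Isoc}^\dagger_\Sigma$, and every $\psi_\tau$ is quasi-inverse to it. In particular, $\psi_\tau$ has essential image $\mathsf{Sol}_\Sigma$ and is independent of $\tau$ up to canonical isomorphism.*

**(b)** *The essential image of $\psi_\tau$ is closed under subquotients and extensions in $\mathsf{MIC}$, hence also in $\mathsf{Reg}_\Sigma$.*

**(c)** *If $\Sigma$ is a group, then $\psi_\tau$ is a tensor functor, and the isomorphisms in (a) are tensor isomorphisms.*

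### 1.4. Previous work and what is new

For $\Sigma$ a group, the independence of $\tau$ and parts (b) and (c) are the main results of Di Proietto and Shiho [DS, Theorems 5.1 and 5.6]. Theirs is the only proof I know of. Kasaura [Ka] later proved a version of (III) for log smooth varieties.

To obtain independence and (c), Di Proietto and Shiho first prove a further extension theorem, for morphisms between isocrystals with two different sets of exponents. It uses a transfer theorem from [Sh2], a comparison of Hom groups on polyannuli from [Sh3], and a gluing argument. They then choose auxiliary sections to construct comparison maps, and invert these maps by twisting with isocrystals $\mathcal O(\alpha D_k)$. For (b) they pass to special stratifications, expand the iterates of the connection, and estimate valuations of multinomial coefficients.

What is new here is the proof, which uses none of those steps. The observation is that one never has to compare two logarithmic extensions. It suffices to know that convergence of such an extension depends only on its restriction to $U_K$. This gives (a) and (c), including naturality and all the coherence axioms. It also shows that (a) and (b) need no group hypothesis.

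The ingredients have precedents. Christol and Mebkhout [CM] work with the functor $\dagger$ on curves. Lemma 1 is a form of [DP, Proposition 8], in the spirit of [Og, Theorem 2.16]; in [DS] it serves only for (b). Lemma 2 is an analogue of the familiar behaviour of radii of convergence in exact sequences [Ke2, §6.2]. Both lemmas are proved below from scratch.

We use no result first proved in [DS]. The external inputs are (I)–(III), which are needed to define $\psi_\tau$, and the standard facts recalled in §2.

## 2. Standard facts and definitions

### Regular connections

**(R)** *The subcategory $\mathsf{Reg}_\Sigma\subset\mathsf{MIC}$ is closed under subquotients and extensions. If $\Sigma$ is a group, it contains the unit and is closed under tensor products and duals.*

See [De, II.4.6] and [AB, I.6.4.2]. When $\Sigma$ is a group, $\mathsf{Isoc}^\dagger_\Sigma$ also contains the unit and is closed under tensor products and duals. This is immediate from the definition, by tensoring or dualizing the filtrations.

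### Taylor series

A *chart* is an affine formal scheme $\operatorname{Spf}B$, étale over $\hat X$, with coordinates as in (1) such that $t_{s+1},\dots,t_d$ are units. The last condition can be arranged locally by replacing $t_i$ with $1+t_i$, so charts cover $\hat X$. A chart is *interior* if $y$ is a unit, that is, if it lies over $\hat U$.

Put $A=B[1/\pi]$. The forms $d\log t_1,\dots,d\log t_d$ are a basis of the logarithmic differentials. An object $E\in\mathsf{Log}$ gives a finite projective $A$-module $E_A$, which is a Banach space over $K$. Write $\nabla=\sum_i\theta_i\,d\log t_i$. The $\theta_i$ are commuting $K$-linear operators on $E_A$, and they are bounded by the Leibniz rule. On an interior chart, the same notation applies to any $M\in\mathsf{MIC}$.

Over a chart, the log tube of the diagonal is $\operatorname{Sp}A\times\mathbb D^d$, where $\mathbb D$ is the open unit disc. The map $p_1$ is the projection to $\operatorname{Sp}A$, and $p_2^*t_i=(1+z_i)t_i$. The formal stratification attached to $\nabla$ is the Taylor series
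$$\varepsilon(p_2^*e)=\prod_{i=1}^d(1+z_i)^{\theta_i}\,e,\qquad\text{where}\quad(1+z)^\theta=\sum_{n\ge0}\binom{\theta}{n}z^n. \tag{2}$$

Log convergent isocrystals are, étale locally, modules with a stratification on this tube [Sh1, Proposition 2.2.7]. In coordinates this says the following; see also [Ke1, Theorem 6.4.1], [DP, §§5–6] and [Ka, §3.1].

**(T)** *An object $E\in\mathsf{Log}$ lies in $\mathsf{Conv}$ if and only if, for every chart and every $e\in E_A$, the series (2) converges on $\operatorname{Sp}A\times\mathbb D^d$. Its stratification is then given by (2).*

Call a series $\sum c_nz^n$ with coefficients in a normed $K$-vector space *analytic* if $\sup_n\|c_n\|\rho^n<\infty$ for every $0<\rho<1$. Call a bounded operator $\theta$ on a Banach space *good* if $(1+z)^\theta$ is analytic for the operator norm.

On a given chart, (2) converges for all $e$ if and only if every $\theta_i$ is good. For "if", multiply the $d$ series. For "only if", set all variables but one equal to zero and apply the Banach–Steinhaus theorem. Thus
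$$E\in\mathsf{Conv}\iff\theta_1,\dots,\theta_d\text{ are good on every chart.} \tag{3}$$

**Definition.** An object $M\in\mathsf{MIC}$ is *solvable* if $\theta_1,\dots,\theta_d$ are good on every interior chart.

### Isocrystals as connections

Morphisms in $\mathsf{Isoc}^\dagger_\Sigma$ are exactly the horizontal $j^\dagger\mathcal O$-linear maps. We recall why a horizontal map respects the stratifications.

By (III), it suffices to consider a horizontal map $f:j^\dagger E\to j^\dagger E'$ with $E,E'\in\mathsf{Conv}$. On a chart, $f$ is defined and horizontal on some $W=\{|y|\ge\lambda\}$ with $\lambda<1$. Since $|1+z_i|=1$, we have $p_1^{-1}W=p_2^{-1}W=W\times\mathbb D^d$. As $f$ commutes with the $\theta_i$, formula (2) shows that $\varepsilon'\circ p_2^*f$ and $p_1^*f\circ\varepsilon$ have the same expansion in $z$. They are therefore equal on $W\times\mathbb D^d$.

We accordingly identify $\mathsf{Isoc}^\dagger_\Sigma$ with a strictly full subcategory of the $j^\dagger\mathcal O$-modules with integrable connection. This identification respects tensor products.

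## 3. Two lemmas

**Lemma 1.** *An object $E\in\mathsf{Log}$ lies in $\mathsf{Conv}$ if and only if $E|_{U_K}$ is solvable.*

*Proof.* "Only if" is immediate from (3). Conversely, let $\operatorname{Spf}B$ be a chart, and let $\operatorname{Spf}B'$ be the interior chart obtained by inverting $y$. Give $A=B[1/\pi]$ and $A'=B'[1/\pi]$ the $\pi$-adic norms with unit balls $B$ and $B'$.

The ring $B/\pi$ is flat over $k[t_0,\dots,t_d]/(t_0\cdots t_r)$, so $y$ is not a zero divisor in it. Hence $B/\pi\to B'/\pi=(B/\pi)[1/y]$ is injective, which means that $A\to A'$ is an isometry.

Realize $E_A$ as a direct summand of some $A^N$. For the induced norms, $E_A\to E_{A'}$ is an isometric embedding that commutes with each $\theta_i$. So the operator norms satisfy
$$\Big\|\binom{\theta_i}{n}\Big\|_{E_A}\le\Big\|\binom{\theta_i}{n}\Big\|_{E_{A'}}\qquad(n\ge0).$$
If $E|_{U_K}$ is solvable, each $\theta_i$ is good on $E_{A'}$, hence on $E_A$. Now apply (3). ∎

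**Lemma 2.** *Let $0\to M_1\to M\to M_2\to0$ be exact in $\mathsf{MIC}$. Then $M$ is solvable if and only if $M_1$ and $M_2$ are.*

*Proof.* On an interior chart we obtain an exact sequence of finite projective $A$-modules. It splits $A$-linearly, hence as a sequence of Banach spaces. Fix $i$, put $\theta=\theta_i$, and write
$$\theta=\begin{pmatrix}a&b\\0&c\end{pmatrix},\qquad(1+z)^\theta=\begin{pmatrix}(1+z)^a&G(z)\\0&(1+z)^c\end{pmatrix}.$$
Here $a$ and $c$ are the operators $\theta_i$ of $M_1$ and $M_2$, and $b$ is bounded. If $\theta$ is good, so are $a$ and $c$.

Suppose that $a$ and $c$ are good. The series $F=(1+z)^\theta$ satisfies $(1+z)F'=\theta F$. Hence $G$ is the unique formal solution of
$$(1+z)G'=aG+b(1+z)^c,\qquad G(0)=0,$$
namely
$$G(z)=(1+z)^a\int_0^z(1+u)^{-a}\,b\,(1+u)^c\,\frac{du}{1+u}. \tag{4}$$

By the ultrametric inequality, analytic series are stable under products and under substitution of a series in $z\mathbb Z[[z]]$. They are stable under termwise integration because $|1/n|\le n$. The series $(1+z)^{-a}$ is obtained from $(1+z)^a$ by substituting $-z/(1+z)$ for $z$, so it is analytic. By (4), $G$ is analytic, and therefore $\theta$ is good. ∎

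## 4. Proof of the theorem

**(a)** By Lemma 1, the equivalence (II) restricts to an equivalence $P_\tau:\mathsf{Conv}_\tau\to\mathsf{Sol}_\Sigma$. For $E\in\mathsf{Conv}_\tau$ we have $(E|_{U_K})^\dagger=j^\dagger E$, naturally in $E$, because $j^\dagger E$ depends only on the restriction of $E$ to a strict neighbourhood of $\hat U_K$. So $\dagger$ maps $\mathsf{Sol}_\Sigma$ into $\mathsf{Isoc}^\dagger_\Sigma$, and $j^\dagger_\tau$ factors as
$$\mathsf{Conv}_\tau\xrightarrow{\ P_\tau\ }\mathsf{Sol}_\Sigma\xrightarrow{\ \dagger\ }\mathsf{Isoc}^\dagger_\Sigma .$$
The first arrow is an equivalence, and so is the composite by (III). Hence $\dagger$ is an equivalence, and $\psi_\tau=P_\tau\circ(j^\dagger_\tau)^{-1}$ is quasi-inverse to it.

Let $\alpha_\tau:(\psi_\tau\mathcal E)^\dagger\to\mathcal E$ be the resulting natural isomorphism. For a second section $\tau'$, full faithfulness of $\dagger$ on $\mathsf{Sol}_\Sigma$ gives a unique natural isomorphism $\gamma:\psi_\tau\to\psi_{\tau'}$ with $\gamma^\dagger=\alpha_{\tau'}^{-1}\alpha_\tau$.

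**(b)** By (a), the essential image consists of the solvable objects of $\mathsf{Reg}_\Sigma$. Apply (R) and Lemma 2.

**(c)** Let $M,M'\in\mathsf{Sol}_\Sigma$. As in (a), they extend to objects $E,E'\in\mathsf{Conv}$. The objects $E\otimes E'$, $E^\vee$ and $\mathcal O$ lie in $\mathsf{Conv}$. They need not lie in $\mathsf{Conv}_\tau$, but Lemma 1 has no hypothesis on exponents. It shows that $M\otimes M'$, $M^\vee$ and $\mathcal O$ are solvable. By (R), they belong to $\mathsf{Sol}_\Sigma$.

Thus $\mathsf{Sol}_\Sigma$ is a rigid tensor subcategory of $\mathsf{MIC}$. The functor $\dagger$ is extension of scalars to $j^\dagger\mathcal O$, so it is a tensor functor. A quasi-inverse of a tensor equivalence is a tensor functor [DM, Proposition 1.11], so $\psi_\tau$ is one.

Explicitly, the constraint $\psi_\tau\mathcal E\otimes\psi_\tau\mathcal E'\to\psi_\tau(\mathcal E\otimes\mathcal E')$ is the unique isomorphism in $\mathsf{Sol}_\Sigma$ whose image under $\dagger$ is $\alpha_\tau^{-1}\circ(\alpha_\tau\otimes\alpha_\tau)$. The unit constraint is defined in the same way. The associativity, symmetry and unit diagrams commute because they do so after applying the faithful functor $\dagger$. For the same reason, $\gamma$ is a tensor isomorphism. ∎

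## 5. Tannakian consequences

We also recover [DS, Corollary 5.12 and Theorem 5.13]. Suppose that $\Sigma$ is a group. For an object $Z$ of $\mathsf{Isoc}^\dagger_\Sigma$ or $\mathsf{Reg}_\Sigma$, let $\langle Z\rangle$ be the smallest strictly full tensor subcategory containing $Z$ and closed under extensions, subquotients and duals.

**Corollary.** *For every $\mathcal E\in\mathsf{Isoc}^\dagger_\Sigma$, the functor $\psi_\tau$ induces an equivalence of rigid abelian tensor categories $\langle\mathcal E\rangle\to\langle\psi_\tau\mathcal E\rangle$.*

*If $U_K$ is connected and has a $K$-point $x$, then $\mathsf{Isoc}^\dagger_\Sigma$ and $\mathsf{Reg}_\Sigma$ are neutral Tannakian, and $\psi_\tau$ induces a faithfully flat homomorphism of Tannaka duals*
$$\pi_1(\mathsf{Reg}_\Sigma,x)\longrightarrow\pi_1(\mathsf{Isoc}^\dagger_\Sigma,x).$$
*It induces an isomorphism between the Tannaka duals of $\langle\psi_\tau\mathcal E\rangle$ and $\langle\mathcal E\rangle$.*

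*Proof.* By the theorem, $\psi_\tau$ is a tensor equivalence onto $\mathsf{Sol}_\Sigma$, which is closed in $\mathsf{Reg}_\Sigma$ under all the operations defining $\langle\,\cdot\,\rangle$. This proves the first assertion.

If $U_K$ is connected, the fibre at $x$ makes $\mathsf{MIC}$ a neutral Tannakian category. Both $\mathsf{Reg}_\Sigma$ and $\mathsf{Sol}_\Sigma$ are Tannakian subcategories, and $\psi_\tau$ transports the fibre functor to $\mathsf{Isoc}^\dagger_\Sigma$. A fully faithful tensor functor whose essential image is closed under subobjects induces a faithfully flat map of Tannaka duals [DM, Proposition 2.21(a)]. The last assertion follows from the first. ∎
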